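\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Dome}{{\rm Dome}}
\newcommand{\chb}{{\rm Dome}(\Omega)}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sullivan's convex hull theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the open sets $\Omega\subset\Sn$ for which the nearest point
retraction onto the boundary $\chb$ of the convex hull of the complement is
boundedly homotopic to a quasiconformal homeomorphism. They are the sets whose
complement is not close to a plane of codimension two at any place or scale.
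For these sets we construct a conformally natural bilipschitz homeomorphism from
the Thurston metric to $\chb$. Its constant is polynomial in a single thickness
parameter and does not depend on the dimension. It follows that a domain is a
quasiconformal ball exactly when its dome is, and that one constant serves for
all convex domains in all dimensions. We also identify the geometrically finite
hyperbolic manifolds for which Sullivan's theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how closely an open subset of the $n$-sphere resembles
the convex hypersurface which faces it in hyperbolic space. Throughout,
$n\ge2$ and $\Omega\subset\Sn=\partial\HH$ is a non-empty open set whose
complement $\Lambda$ has at least two points. The boundary of the convex hull
$CH(\Lambda)\subset\HH$, with its path metric, is called the {\em dome} of
$\Omega$. The two spaces are related by the nearest point retraction
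$r:\Omega\to\chb$, which is usually not injective.

Sullivan \cite{Su} and Epstein and Marden \cite{EM} proved that a simply
connected $\Omega\subset\mathbb{S}^2$ admits a $K$-quasiconformal homeomorphism
onto its dome, with $K$ universal, which extends to the identity on
$\partial\Omega$. The map is {\em conformally natural}, meaning that it commutes
with all M\"obius transformations preserving $\Omega$. The best such $K$ is
greater than $2$ \cite{EMM} and at most $7.1695$ \cite{BCY}. Marden and Markovic
\cite{MM} showed that a plane domain has a quasiconformal map to its dome at
bounded distance from $r$ precisely when $\Lambda$ is uniformly perfect.
Bridgeman and Canary \cite{BC,BC2} made this effective, and showed that $r$ is
always a uniform quasi-isometry for the Thurston metric $\tau$.

All of this work uses the fact that a two-dimensional dome is a hyperbolic
surface. When $n\ge3$ the dome need not have constant curvature, and Apanasov
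\cite{Ap} found that the universal bound is lost.\footnote{We know \cite{Ap}
only through later accounts, and do not use it. Examples are given in
Section \ref{examples}.} We will show that the only obstruction is the collapse
of the convex hull onto a set of codimension at least two.

Let $0<\theta\le1$. We call a closed convex set $C\subset\HH$
{\em $\theta$-thick} if every point of $C$ is within distance $1$ of the center
of a totally geodesic $n$-dimensional disc of radius $\theta$ contained in $C$.
These discs have codimension one, so a thick set may have empty interior.

\begin{theorem}\label{main}
There is an absolute constant $L_0$ with the following property. If $n\ge 2$
and $CH(\Lambda)$ is $\theta$-thick, then there is a conformally natural
homeomorphism $f:\Omega\to\chb$ such that
$$\frac{\theta^3}{L_0}\,d_\tau(z,w)\le d_{\chb}(f(z),f(w))\le
\frac{L_0}{\theta}\,d_\tau(z,w)$$
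for all $z,w\in\Omega$. It is joined to $r$ by a conformally natural homotopy
whose tracks have length at most $1$.
\end{theorem}

Thickness can be read off from $\Lambda$. Place $\infty$ in $\Omega$. Following
Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW}, we say that
$\Lambda\subset\R^n$ is {\em $(n-2)$-diffuse} if there is $\beta>0$ such that,
for every $\xi\in\Lambda$, every $0<\rho\le{\rm diam}\,\Lambda$ and every affine
$(n-2)$-plane $A$, some point of $\Lambda\cap B(\xi,\rho)$ is at distance at
least $\beta\rho$ from $A$. For $n=2$ this says that $\Lambda$ is
{\em uniformly perfect}, that is, the round rings separating $\Lambda$ have
bounded modulus.

\begin{theorem}\label{char}
The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is $(n-2)$-diffuse.
\item $CH(\Lambda)$ is $\theta$-thick for some $\theta$.
\item The retraction $r$ is boundedly homotopic to a conformally natural
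bilipschitz homeomorphism $(\Omega,\tau)\to\chb$.
\item Some quasiconformal homeomorphism $\Omega\to\chb$ is at bounded distance
from $r$.
\end{enumerate}
If $\Lambda$ has no isolated points, they are also equivalent to:
\begin{enumerate}
\item[(5)] Some quasiconformal homeomorphism $\Omega\to\chb$ extends
continuously to the identity on $\partial\Omega$.
\end{enumerate}
If $\Lambda$ is uniformly perfect, they are also equivalent to:
\begin{enumerate}
\item[(6)] $\chb$ is quasiconformally homeomorphic to an open subset of $\Sn$.
\end{enumerate}
\end{theorem}

For $n=2$, the equivalence of (1) and (4) is the theorem of Marden and Markovic.
Condition (5) is Sullivan's original formulation. The implication from (6) has
content only when $n\ge3$. It says that, for uniformly perfect $\Lambda$, a dome
which can be placed quasiconformally in the sphere in any way is already
bilipschitz to its own domain.

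The coarse comparison needs no hypothesis. The next statement extends the main
theorem of \cite{BC} to all dimensions, at the cost of larger constants.

\begin{theorem}\label{coarse}
For every $n$, every $\Omega\subset\Sn$ and all $z,w\in\Omega$,
$$d_{\chb}(r(z),r(w))\le d_\tau(z,w)\le 36\,d_{\chb}(r(z),r(w))+9.$$
\end{theorem}

The following table collects these results.

{\small
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
 & $\Lambda$ is $(n-2)$-diffuse & $\Lambda$ is not $(n-2)$-diffuse\\ \hline
$r$ is a quasi-isometry & yes & yes\\ \hline
bilipschitz map near $r$ & yes & no\\ \hline
quasiconformal map fixing $\partial\Omega$ & yes & no, if $\Lambda$ is perfect\\ \hline
quasiconformal embedding & yes & no, if $\Lambda$ is\\
of $\chb$ in $\Sn$ & & uniformly perfect\\ \hline
\end{tabular}
\end{center}
}

By the Riemann mapping theorem, Sullivan's hypothesis says that $\Omega$ is
conformally a disc. With this reading, his theorem is the case $n=2$, $K=1$ of
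the following corollary.

\begin{corollary}\label{balls}
If $\Omega$ is $K$-quasiconformally homeomorphic to the unit ball of $\R^n$,
then $r$ is boundedly homotopic to a conformally natural $L$-bilipschitz
homeomorphism, where $L$ depends only on $n$ and $K$. Moreover, $\Omega$ is
quasiconformally homeomorphic to the ball if and only if $\chb$ is.
\end{corollary}

Epstein, Marden and Markovic \cite{EMM2} obtained the quasiconformal constant
$2$ for convex plane domains. For convex domains, the existence of a universal
constant survives in every dimension.

\begin{corollary}\label{convex}
For every $n$ and every convex domain $\Omega\subsetneq\R^n$, the retraction $r$
is boundedly homotopic to a conformally natural $L_0$-bilipschitz homeomorphism.
\end{corollary}

Conformal naturality lets us pass to hyperbolic manifolds $N=\HH/\Gamma$. When
$\Lambda$ is the limit set of $\Gamma$, the retraction induces a map
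$\bar r:\partial_cN\to\partial C(N)$ from the conformal boundary $\Omega/\Gamma$
to the boundary $\chb/\Gamma$ of the convex core. The map in Theorem \ref{main}
descends with the same constants.

\begin{corollary}\label{kleinian}
Let $N=\HH/\Gamma$ be a non-elementary geometrically finite hyperbolic manifold
of infinite volume. Then $\bar r$ is boundedly homotopic to a quasiconformal
homeomorphism if and only if the limit set lies in no $(n-2)$-sphere and every
cusp has rank at least $n-1$. In that case the homeomorphism may be taken to be
bilipschitz for the Thurston metric.
\end{corollary}

Like Epstein and Marden \cite{EM}, we compare the dome with its parallel
hypersurfaces. The closest other work we know is the recent preprint
\cite{Stab} on bilipschitz stability of non-collapsed Alexandrov spaces, which
also compares the boundary of a compact non-negatively curved space with its
inner parallel sets. We do not use it. A stability theorem in a fixed dimension
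does not by itself give the equivariance, the polynomial bound or the
independence of dimension in Theorem \ref{main}. We make no attempt to improve
the numerical constants known in the plane, and we do not know the best power
of $\theta$.

\medskip\noindent{\bf Outline of paper:}
Section \ref{hulls} fixes notation. Section \ref{thurston} compares the Thurston
metric with the parallel hypersurfaces and proves Theorem \ref{coarse}.
Section \ref{diffuse} relates diffuse sets to thick hulls.

Sections \ref{fields} and \ref{proofmain} contain the main construction. If a
convex set contains large balls, one can reach its boundary by flowing toward
their centers. This fails for a set shaped like a pancake, because the flow is
almost tangent to the two faces. We therefore open the pancake along its rim,
obtaining a hypersurface which is uniformly transverse to the inward flow. The
opened hypersurface differs from the original only where a support plane passes
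close to the center of a disc. Such a plane is almost parallel to the disc, and
this provides a second flow which closes the opening again.

Section \ref{collapse} uses moduli of curve families to complete the proof of
Theorem \ref{char}. The corollaries are derived in Section \ref{consequences},
and Section \ref{examples} gives examples.

\section{Convex hulls and the nearest point retraction}\label{hulls}

We regard $\HH$ as the future sheet of $\{\ip xx=-1\}$ in Minkowski space
$\R^{n+1,1}$, and $\Sn$ as the set of future null rays. Each $y\in\HH$ determines
a Euclidean norm by
$$|u|_y^2=\ip uu+2\ip uy^2,$$
and $|\ip uv|\le|u|_y|v|_y$. The norms at points a distance $t$ apart differ by a
factor of at most $e^t$. Estimates on vectors refer to the norm at the point
under discussion. {\em Until the end of Section \ref{proofmain}, all constants
implied by $O(\cdot)$ are absolute.}

Let $C\ne\HH$ be a non-empty closed convex set, and let $E=\HH- C$. Let $\cN$ be
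the set of unit spacelike vectors $\nu$ with $\ip x\nu\le0$ for all $x\in C$. The
nearest point map $r:\HH\to C$ is $1$-Lipschitz. A point $y\in E$ at distance $t$
from $C$ can be written as
\begin{equation}\label{polar}
y=(\cosh t)\,r(y)+(\sinh t)\,\nu(y),
\end{equation}
where $\nu(y)\in\cN$ is orthogonal to $r(y)$. Set $F(y)=\sinh t$. We extend $F$
and $\nu$ to the cone over $E$, homogeneously of degrees one and zero. Since
$\ip y\nu$ is the hyperbolic sine of the signed distance from $y$ to the
hyperplane $\nu^\perp$,
\begin{equation}\label{Fmax}
F(u)=\max_{\nu\in\cN}\ip u\nu=\ip u{\nu(u)},\qquad dF_u=\ip{\,\cdot\,}{\nu(u)}.
\end{equation}
In particular $F$ is $C^1$, and is convex along line segments in the cone over
$E$. By (\ref{polar}), $\nu$ is locally $O(1/F)$-Lipschitz where $F\le 1$. We
write
$$\Sigma_a=\{y\in E: F(y)=a\}\qquad(a>0).$$
This $C^{1,1}$ hypersurface bounds a convex neighborhood of $C$.

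Now let $C=CH(\Lambda)$. For $z\in\Omega$, the point $r(z)$ is where an expanding
horoball based at $z$ first touches $C$. Let $\nu(z)$ be the unit vector at
$r(z)$ pointing to $z$. We will use the following standard facts (see
\cite{EM,KP}). The map $z\mapsto(r(z),\nu(z))$ is a locally Lipschitz
homeomorphism from $\Omega$ onto $\{(x,\nu)\in C\times\cN:\ip x\nu=0\}$. In
particular $r|_\Omega$ is proper, and
$$p_a(z)=\sqrt{1+a^2}\;r(z)+a\,\nu(z)$$
is a locally bilipschitz homeomorphism $\Omega\to\Sigma_a$. Also, $r$ extends
continuously to the identity on $\partial\Omega$.

If $\dim C=n+1$, then $\chb=\partial C$. If $\dim C=n$, we take $\chb$ to be the
double of $C$ along its relative boundary, and let $r$ record the side from
which it arrives. If $\dim C<n$, then $\chb=C$. In every case the dome carries
its path metric, and $r:E\to\chb$ does not increase the lengths of paths. Points
in different components of $\Omega$, or of $\chb$, are at infinite distance.

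\section{The Thurston metric and parallel hypersurfaces}\label{thurston}

The {\em Thurston metric} $\tau$ at $z\in\Omega$ is the infimum of the Poincar\'e
metrics at $z$ of the round balls $B$ with $z\in B\subset\Omega$. In higher
dimensions it was introduced by Kulkarni and Pinkall \cite{KP}. Let $d_a$ be the
pullback by $p_a$ of the path metric of $\Sigma_a$. The next lemma is well
known, and we include its proof for convenience.

\begin{lemma}\label{parallel}
For all $a>0$ we have $a\,d_\tau\le d_a\le\sqrt{1+a^2}\,d_\tau$. As $a$ decreases
to $0$, the distance $d_a(z,w)$ decreases to $d_{\chb}(r(z),r(w))$, uniformly on
compact subsets of each component of $\Omega$.
\end{lemma}

\begin{proof}
The round balls in $\Omega$ are the sets $B_\nu=\{\xi:\ip\xi\nu>0\}$ with
$\nu\in\cN$. The Poincar\'e metric of $B_\nu$ is induced by the section
$\ip\xi\nu=1$ of the light cone. Put $\hat z=r(z)+\nu(z)$. If $\nu\in\cN$ and
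$\alpha=-\ip{r(z)}\nu\ge0$, then
$$\ip{\hat z}\nu\le-\alpha+\sqrt{1+\alpha^2}\le1,$$
with equality for $\nu=\nu(z)$. So $\tau$ is induced by the section
$z\mapsto\hat z$.

Along a Lipschitz path $z(t)$, write $x=r(z)$ and $\nu=\nu(z)$. The inequalities
$\ip{x(t)}{\nu(t')}\le0$ give $\ip{\dot x}{\dot\nu}\ge0$ and $\ip x{\dot\nu}=0$
almost everywhere. The second of these gives $\ip{\dot\nu}{\dot\nu}\ge0$. The
squared speeds of $\hat z$ and of $p_a(z)$ are
$$\ip{\dot x}{\dot x}+2\ip{\dot x}{\dot\nu}+\ip{\dot\nu}{\dot\nu}
\quad\text{and}\quad
(1+a^2)\ip{\dot x}{\dot x}+2a\sqrt{1+a^2}\,\ip{\dot x}{\dot\nu}
+a^2\ip{\dot\nu}{\dot\nu}.$$
Comparing them term by term proves the first claim. It also shows that $d_a$ is
monotone in $a$ and that $d_a(z,w)\ge d_{\chb}(r(z),r(w))$.

It remains to approximate a path in the dome from $r(z)$ to $r(w)$. Suppose that
$\dim C=n+1$. Dilate the path slightly, in a Klein model centered at an interior
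point of $C$. The new path lies in $E$. Its initial point and $p_a(z)$ both lie
strictly beyond the support plane $\nu(z)^\perp$, so the short segment between
them lies in $E$. The same holds at the other end. Now project the resulting
path to $\Sigma_{a'}$ for very small $a'$. This does not increase its length.

If $\dim C\le n$, let $m$ be a unit normal to a hyperplane containing $C$. We may
assume that the path consists of at most two segments. Each segment is
approximated by the curves $\sqrt{1+a^2}\,x\pm am$ in $\Sigma_a$. At any point
$x\in C$ where $\pm m$ are not the only normals, every normal is joined to each
of $\pm m$ by an arc of normals of length at most $\pi$. Such an arc gives a path
of length at most $\pi a$ in $\Sigma_a$. These paths supply the required
connections.

Finally, the convergence is locally uniform by Dini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
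The first inequality follows from Lemma \ref{parallel}. For the second, suppose
first that $z$ and $w$ are joined by a path $\gamma:[0,1]\to\Omega$ such that
$r\circ\gamma$ has length less than $1/4$. Place $r(z)$ at the center of the ball
model. Then $B_t=B_{\nu(\gamma(t))}$ is a spherical cap of angular radius at
least $\cos^{-1}(\tanh\frac14)>75^\circ$. Its center $c_t$ varies continuously,
and $c_0=z$.

In a cap of radius $75^\circ$, a point at angle $60^\circ$ from the center is at
Poincar\'e distance $2\tanh^{-1}(\tan30^\circ/\tan37.5^\circ)<2$ from it. Hence
$d_\tau(c_t,c_{t'})\le4$ whenever the angle between $c_t$ and $c_{t'}$ is at most
$120^\circ$. If the angle between $c_0$ and $c_1$ is larger, choose $t$ with $c_t$
equidistant from them. A spherical triangle has perimeter at most $360^\circ$,
so $c_t$ is within $120^\circ$ of both. In either case $d_\tau(c_0,c_1)\le8$.

Orthogonal projection is an isometry from $B_1$ to its hyperplane. It takes $w$
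to $r(w)$ and $c_1$ to the projection of $r(z)$. Thus $d_\tau(c_1,w)\le1/4$, and
$d_\tau(z,w)\le9$.

In general, let $D=d_{\chb}(r(z),r(w))<\infty$. By Lemma \ref{parallel}, $z$ and
$w$ are joined by $\lfloor4D\rfloor+1$ paths of the above kind.
\end{proof}

\section{Diffuse sets and thick convex hulls}\label{diffuse}

Call a closed subset of $\Sn$ {\em degenerate} if it has at least two points and
lies in an $(n-2)$-sphere. Equivalently, its convex hull has dimension between
$1$ and $n-1$. Limits of closed sets are taken in the Hausdorff metric. If
$\Lambda_j\to\Lambda'$, then the closures of the hulls in the Klein model also
converge, since they are Euclidean convex hulls.

\begin{lemma}\label{limits}
Let $\mathcal F$ be a M\"obius invariant family of closed subsets of $\Sn$, each
with at least two points. Their hulls are all $\theta$-thick for a single
$\theta$ if and only if no sequence in $\mathcal F$ has a degenerate limit.
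\end{lemma}

\begin{proof}
A non-empty limit in $\HH$ of $\theta$-thick sets contains an $n$-dimensional
disc. Conversely, suppose that $\Lambda_j\in\mathcal F$ and that
$(1/j)$-thickness fails at a point of $CH(\Lambda_j)$. Move this point to a fixed
$o\in\HH$ and pass to a limit $\Lambda'$, so that $o\in CH(\Lambda')$. If
$CH(\Lambda')$ had dimension at least $n$, it would contain a non-degenerate
$n$-simplex in $B(o,1/2)$. Approximating its vertices, we would find discs of a
fixed radius in $CH(\Lambda_j)\cap B(o,1)$. So $\Lambda'$ is degenerate.
\end{proof}

\begin{lemma}\label{diffusethick}
The set $\Lambda$ is $(n-2)$-diffuse if and only if no sequence of M\"obius
images of $\Lambda$ has a degenerate limit.
\end{lemma}

\begin{proof}
If $\Lambda$ is not diffuse, there are $\xi_j\in\Lambda$ and
$\rho_j\le{\rm diam}\,\Lambda$ such that $\Lambda\cap B(\xi_j,\rho_j)$ lies within
$\rho_j/j^2$ of an $(n-2)$-plane. A subsequence of the sets
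$j(\Lambda-\xi_j)/\rho_j$ converges to a subset of $A\cup\{\infty\}$, for some
$(n-2)$-plane $A$. The limit contains $0$ and $\infty$, so it is degenerate.

Conversely, suppose that $\Lambda$ is diffuse with constant $\beta$, and that
$g_j(\Lambda)$ converges to a degenerate set $\Lambda'$. Every M\"obius
transformation is a Euclidean similarity followed by an isometry of $\Sn$. After
passing to a subsequence, we may therefore assume that the $g_j$ are
similarities. The sets $g_j(\Lambda)$ are then diffuse with constant $\beta$, and
their diameters are bounded below. Choose $\xi\in\Lambda'\cap\R^n$. For small
$\rho$, the set $\Lambda'\cap B(\xi,2\rho)$ lies within $\beta\rho/2$ of the
tangent plane at $\xi$ to an $(n-2)$-sphere containing $\Lambda'$. For large $j$
this contradicts the diffuseness of $g_j(\Lambda)$.
\end{proof}

\section{Two Lipschitz vector fields}\label{fields}

We need to choose points of a convex hull in a way that is Lipschitz, canonical
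and insensitive to the dimension. The following lemma is a Lorentzian version of
Moreau's proximal map \cite{Mo}, in the spirit of Lasry and Lions \cite{LL}. Here
${\rm conv}$ denotes the convex hull in the vector space $\R^{n+1,1}$.

\begin{lemma}\label{select}
Let $0<\lambda\le1$. To each closed set $T\subset\HH$ and each $y$ with
$d(y,T)\le2$ one can assign a vector
$$b_T(y)\in{\rm conv}(T_y),\qquad T_y=\{p\in T: d(y,p)\le d(y,T)+\lambda\},$$
which depends only on $y$, $T_y$ and $\lambda$. The assignment commutes with
isometries, and $b_T$ is locally $O(1/\lambda)$-Lipschitz.
\end{lemma}

\begin{proof}
Every $b\in{\rm conv}(T_y)$ has $|b|_y=O(1)$. Let $\mu=c\lambda$, where $c$ is a
small absolute constant. Then $u=y-\mu b$ is a positive multiple of a point
$\hat u\in\HH$ with $d(y,\hat u)\le\lambda/2$. Choose $b\in{\rm conv}(T_y)$ to
maximize $-\ip uu$. Differentiating toward $p\in T_y$ gives
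\begin{equation}\label{vi}
\ip u{p-b}\le0.
\end{equation}
The function $\ip u{\cdot}$ attains its maximum on $T$ at the points nearest to
$\hat u$, and these lie in $T_y$. So (\ref{vi}) holds for all
$p\in{\rm conv}(T)$.

Let $b'$ and $u'$ be obtained in the same way from a point $y'$ with
$d(y,y')\le1$, and put $\Delta=b'-b$. By (\ref{vi}),
$$\ip u\Delta\le0\le\ip{u'}\Delta.$$
Subtracting gives $\mu\ip\Delta\Delta\le\ip{y'-y}\Delta$. Moreover, $\Delta$ is
orthogonal to some vector $u''$ in the segment $[u,u']$. The corresponding point
$\hat u''\in\HH$ is within distance $2$ of $y$, so
$\ip\Delta\Delta=|\Delta|_{\hat u''}^2\ge e^{-4}|\Delta|_y^2$. Therefore
$$|\Delta|_y=O(d(y,y')/\lambda).$$
Taking $y'=y$ shows that the maximizer is unique. We call it $b_T(y)$.
\end{proof}

For the rest of this section, $C\neq\HH$ is any non-empty closed convex set which
is $\theta$-thick. Let $\eta>0$ be a sufficiently small absolute constant. The
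implied constants below do not depend on $\eta$. Set
$$s=\eta\theta,\qquad t_0=\eta s,\qquad\delta=st_0=\eta^3\theta^2,\qquad
U=\{y\in E:F(y)<3\delta\}.$$
Let $Z$ be the closed set of centers of $n$-dimensional discs of radius $\theta$
in $C$. Let $b=b_Z$ be given by Lemma \ref{select} with $\lambda=1$. It is defined
and $O(1)$-Lipschitz on the $1$-neighborhood of $C$. Since $Z\subset C$, we have
$\ip{b(y)}\nu\le0$ for all $\nu\in\cN$. Our first vector field is the inward field
$$V(y)=b(y)+\ip{b(y)}y\,y\in T_y\HH.$$

The next lemma is the only place where the discs are used. It says that the
support planes to which $V$ is almost tangent are almost parallel to each other.

\begin{lemma}\label{shallow}
Let $y\in U$ and $\nu,\nu'\in\cN$. If $-\ip{b(y)}\nu\le3s$ and
$-\ip{b(y)}{\nu'}\le3s$, then $\nu'=\pm\nu+O(\eta)$.
\end{lemma}

\begin{proof}
The vector $b(y)$ is a convex combination of points of $Z$ within distance $3$ of
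$y$. One of these points $c$ satisfies $-\ip c{\nu+\nu'}\le6s$. Hence both
$-\ip c\nu$ and $-\ip c{\nu'}$ lie in $[0,6s]$. Let $m$ be a unit normal at $c$ to
a disc of radius $\theta$ in $C$ centered at $c$. For every unit vector $v$
tangent to this disc at $c$, the point $(\cosh\theta)c+(\sinh\theta)v$ lies in
$C$. So
$$\ip v\nu\le6s\coth\theta=O(\eta).$$
Thus the component of $\nu$ along $c$ and its component tangent to the disc both
have norm $O(\eta)$. Since $\ip\nu\nu=1$, we get $\nu=\pm m+O(\eta)$. The same
argument applies to $\nu'$.
\end{proof}

Our second vector field lives on the open set
$$U_0=\{y\in U:-\ip{b(y)}{\nu(y)}<2s\}.$$
It approximates $\nu$, but its Lipschitz constant stays bounded as $y$ approaches
$C$.

\begin{lemma}\label{vertical}
There is a locally $O(1/\delta)$-Lipschitz vector field $e$ on $U_0$, invariant
under the isometries preserving $C$, such that $e(y)=\nu(y)+O(\eta)$.
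\end{lemma}

\begin{proof}
For $q\in U_0$ let $q^*=(\cosh1)\,r(q)+(\sinh1)\,\nu(q)$, and let $T$ be the
closure of the set of these points. We claim that if $y\in U_0$, $p\in T$ and
$d(y,p)\le1+\delta$, then
\begin{equation}\label{clusters}
p=(\cosh1)\,y\pm(\sinh1)\,\nu(y)+O(\eta).
\end{equation}
It suffices to treat $p=q^*$ with $d(y,q^*)\le1+2\delta$. Since
$\ip{r(y)}{\nu(q)}\le0$,
$$\cosh(1+5\delta)\ge-\ip{r(y)}{q^*}\ge(\cosh1)\cosh d(r(y),r(q)).$$
So $y$, $q$, $r(y)$ and $r(q)$ are all within $O(\sqrt\delta)=O(\sqrt\eta\,s)$ of
each other. As $b$ is $O(1)$-Lipschitz,
$$-\ip{b(y)}{\nu(q)}\le2s+O(\sqrt\eta\,s)\le3s.$$
Lemma \ref{shallow} gives $\nu(q)=\pm\nu(y)+O(\eta)$, which proves
(\ref{clusters}).

Let $T(y)=\{p\in T:\ip p{\nu(y)}\ge0\}$. This set contains $y^*$, so
$d(y,T(y))\le1$. Apply Lemma \ref{select} with $\lambda=\delta$, and put
$v(y)=b_{T(y)}(y)$. Only points with the plus sign in (\ref{clusters})
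contribute to $v(y)$, so
$$v(y)=(\cosh1)\,y+(\sinh1)\,\nu(y)+O(\eta).$$
Fix $y_0\in U_0$. If $y$ is close enough to $y_0$, then (\ref{clusters}) and the
continuity of $\nu$ show that $T(y)$ and $T(y_0)$ have the same points within
distance $1+\delta$ of $y$. Hence $v=b_{T(y_0)}$ near $y_0$, and $v$ is locally
$O(1/\delta)$-Lipschitz. Now take $e(y)=(v(y)+\ip{v(y)}y\,y)/\sinh1$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

We keep the notation of Section \ref{fields}. The main step is to compare the
fixed hypersurface $\Sigma_{2\delta}$ with $\Sigma_\epsilon$, with bounds that do
not depend on $\epsilon$.

\begin{prop}\label{flows}
Let $C\ne\HH$ be a non-empty closed convex set which is $\theta$-thick, and let
$0<\epsilon<\delta$. There is a homeomorphism
$h_\epsilon:\Sigma_{2\delta}\to\Sigma_\epsilon$ such that $h_\epsilon$ and
$h_\epsilon^{-1}$ are locally $O(1/s)$-Lipschitz. It is joined to the inclusion by
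a locally $O(1/s)$-Lipschitz homotopy in $E$ whose tracks have length $O(t_0)$.
The map and the homotopy commute with all isometries preserving $C$.
\end{prop}

The proof occupies the next three subsections.

\subsection{Opening the convex set}

For $y\in U$ and $0\le t\le t_0$, let $y_t=y-t\,b(y)$. This vector is future
timelike, and $\ip{y_t}{\nu(y)}\ge F(y)>0$. So it lies in the cone over $E$. Put
$$a(y,t)=\frac{\partial}{\partial t}F(y_t)=-\ip{b(y)}{\nu(y_t)}.$$
By (\ref{Fmax}), $a$ is continuous, non-negative and non-decreasing in $t$. Both
$a(y,t)$ and $|\nu(y_t)|_y$ are $O(1)$. Notice that $U_0=\{y\in U:a(y,0)<2s\}$.
Define
$$G(y)=\min_{0\le t\le t_0}\big(F(y_t)-st\big)
=F(y)+\min_{0\le t\le t_0}\int_0^t(a(y,t')-s)\,dt'.$$
The function $G$ is locally $O(1)$-Lipschitz on $U$, and
\begin{equation}\label{FG}
F-\delta\le G\le F,\qquad G(y)=F(y)\ \text{ if }\ a(y,0)\ge s.
\end{equation}
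The opened hypersurface is
$$\Sigma^\sharp=\{y\in U:G(y)=\epsilon\}.$$
On it, $\epsilon\le F<2\delta$.

\begin{lemma}\label{envelope}
Suppose that the minimum defining $G(y)$ is attained at $t$.
\begin{enumerate}
\item We have $\nu(y_t)=\nu(y)+O(\eta)$ and $\ip y{\nu(y_t)}=O(t_0)$.
\item If $G(y)>0$, then $a(y,t)\ge s/2$ or $F(y)\ge\delta/2$.
\end{enumerate}
Moreover, along any $C^1$ path $y(\sigma)$ in $U$, for almost every $\sigma$ and
every minimizing $t$,
\begin{equation}\label{Gdot}
\frac{d}{d\sigma}G(y)=\ip{\dot y}{\nu(y_t)}+O(t_0|\dot y|).
\end{equation}
\end{lemma}

\begin{proof}
The first estimate in (1) is trivial if $t=0$. If $t>0$, then $a(y,t')\le s$ for
all $t'\in[0,t]$. Lemma \ref{shallow} gives $\nu(y_{t'})=\pm\nu(y)+O(\eta)$, and
the sign is positive by continuity in $t'$. For the second estimate, write
$\ip y{\nu(y_t)}=F(y_t)-t\,a(y,t)$ and use $F(y_t)=F(y)+O(t_0)$.

If $a(y,t)<s/2$, then $t=t_0$ and $a(y,\cdot)<s/2$ on all of $[0,t_0]$. Thus
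$G(y)\le F(y)-\delta/2$, which proves (2).

Finally, take a value of $\sigma$ at which the Lipschitz functions $G(y)$ and
$b(y)$ are differentiable, and fix a minimizing $t$. The function $F(y-tb(y))-st$
of $\sigma$ is at least $G(y)$, with equality at this value. The two derivatives
therefore agree, and (\ref{Gdot}) follows from (\ref{Fmax}).
\end{proof}

\subsection{From $\Sigma_{2\delta}$ to $\Sigma^\sharp$}

Let $\chi:\R\to[0,1]$ be $0$ up to $\delta/4$, be $1$ from $\delta/2$ on, and be
linear in between. Consider the vector field
$$W(y)=-V(y)+s\,\chi(F(y))\,\big(\nu(y)+F(y)\,y\big)$$
on $U$. It has norm $O(1)$ and local Lipschitz constant
$O(1+s/\delta)=O(1/t_0)$. Along its flow lines,
$$\dot F=\ip W{\nu(y)}=a(y,0)-\ip{b(y)}yF+s\chi(F)(1+F^2)\ge s\chi(F).$$
By Lemma \ref{envelope}, at almost every time at which $G>0$,
$$\dot G=a(y,t)+s\chi(F)+O(\eta s)\ge\frac s2-O(\eta s)\ge\frac s4.$$

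The region $\{y\in U:G\ge\epsilon,\ F\le2\delta\}$ is closed in $\HH$, because
$F\ge G$. The two inequalities show that every flow line in this region enters
through $\Sigma^\sharp$ and leaves through $\Sigma_{2\delta}$, after a time of at
most $8\delta/s=8t_0$. Flowing backward therefore defines a bijection
$$P:\Sigma_{2\delta}\to\Sigma^\sharp.$$
By Gronwall's inequality, the flow for a time $O(t_0)$ is locally
$O(1)$-Lipschitz. The functions $F$ and $G$ are locally $O(1)$-Lipschitz, and they
increase at rate at least $s/4$ near $\Sigma_{2\delta}$ and $\Sigma^\sharp$
respectively. So the crossing time is a locally $O(1/s)$-Lipschitz function of
either endpoint. Hence $P$ and $P^{-1}$ are locally $O(1/s)$-Lipschitz.

\subsection{From $\Sigma^\sharp$ to $\Sigma_\epsilon$}

Along the flow lines of $e$ in $U_0$, Lemmas \ref{vertical} and \ref{envelope}
give
$$\dot F=1+O(\eta)\ge\tfrac12,\qquad\dot G=1+O(\eta)\ge\tfrac12$$
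almost everywhere. Given $y\in\Sigma^\sharp\cap U_0$, flow backward along $e$
until $F=\epsilon$, and call the endpoint $Q(y)$. As long as $F>\epsilon$ we have
$G\le\epsilon<F$. By (\ref{FG}), the flow line thus stays in
$$\{y\in U:a(y,0)\le s,\ \epsilon\le F(y)\le2\delta\},$$
which is closed in $\HH$ and contained in $U_0$. So $Q(y)$ is defined, and is
reached in time at most $2\delta$.

If $y\in\Sigma^\sharp$ and $a(y,0)>s$, then $F(y)=\epsilon$ by (\ref{FG}), and we
put $Q(y)=y$. These two definitions are made on open sets covering
$\Sigma^\sharp$, and they agree on the overlap. In the same way, flowing forward
from $\Sigma_\epsilon$ until $G=\epsilon$ defines an inverse to
$$Q:\Sigma^\sharp\to\Sigma_\epsilon.$$
The field $e$ is locally $O(1/\delta)$-Lipschitz, and we flow for a time
$O(\delta)$. The argument used for $P$ shows that $Q$ and $Q^{-1}$ are locally
$O(1)$-Lipschitz.

Set $h_\epsilon=Q\circ P$. For the homotopy, run along the two flow segments in
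turn, parametrizing each by the fraction of its crossing time. Every step of the
construction is canonical, so it commutes with the isometries preserving $C$.
This proves Proposition \ref{flows}.\qed

\subsection{Passing to the dome}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{flows} to $C=CH(\Lambda)$, and put
$$k_\epsilon=p_\epsilon^{-1}\circ h_\epsilon\circ p_{2\delta}:\Omega\to\Omega,
\qquad f_\epsilon=r\circ k_\epsilon:\Omega\to\chb.$$
The map $h_\epsilon$ changes lengths of paths by a factor of at most $O(1/s)$.
Recall that $s=\eta\theta$ and $s\delta=\eta^4\theta^3$. By Lemma \ref{parallel},
there is an absolute constant $L_0$ such that
\begin{equation}\label{uniform}
\frac{\theta^3}{L_0}\,d_\tau(z,w)\le d_\epsilon(k_\epsilon(z),k_\epsilon(w))\le
\frac{L_0}\theta\,d_\tau(z,w).
\end{equation}
Composing the homotopies of Proposition \ref{flows} with $r$ gives homotopies
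from $r$ to $f_\epsilon$. They are Lipschitz uniformly in $\epsilon$, and their
tracks have length at most $1$ since $\eta$ is small. Closed balls in the dome
are compact. By the Arzel\`a--Ascoli theorem, the homotopies converge locally
uniformly along some sequence $\epsilon\to0$. The limit is a conformally natural
homotopy from $r$ to a map $f$, with tracks of length at most $1$.

Since $r$ is proper, the points $k_\epsilon(z)$ and $k_\epsilon(w)$ stay in a
compact subset of $\Omega$. By Lemma \ref{parallel}, the middle term of
(\ref{uniform}) converges to $d_{\chb}(f(z),f(w))$. This gives the required
inequalities.

It remains to see that $f$ is onto. Given $x\in\chb$, choose $z_\epsilon$ with
$f_\epsilon(z_\epsilon)=x$. Then $r(z_\epsilon)$ is within distance $1$ of $x$. So
the points $z_\epsilon$ accumulate at some $z\in\Omega$, and $f(z)=x$.
\end{proof}

\section{The geometry of collapsing domes}\label{collapse}

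From now on constants may depend on $n$. If $\dim CH(\Lambda)<n$, the dome is not
homeomorphic to an open subset of $\Sn$, so in this section we only consider
domes whose hulls have dimension at least $n$. These are Lipschitz
$n$-manifolds, and we call their $n$-dimensional measure {\em area}.

The {\em modulus} of a family of curves is the infimum of $\int\varrho^n$ over
Borel functions $\varrho\ge0$ whose integral along each curve is at least $1$. A
homeomorphism is {\em $K$-quasiconformal} if it changes moduli by a factor of at
most $K$. Since $\tau$ is a conformal metric, bilipschitz homeomorphisms
$(\Omega,\tau)\to\chb$ are quasiconformal.

We will use the following consequence of Gehring's extremal property of the
Teichm\"uller ring \cite{Ge}; see \cite[Section 7]{Vu}.

\begin{theorem}\label{ring}
There is $c_n>0$ with the following property. If $E_0$ and $E_1$ are disjoint
continua in $\R^n\cup\{\infty\}$, with distinct points $\xi_0,\xi_1\in E_0$ and
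$\xi_2,\infty\in E_1$, then the curves joining $E_0$ to $E_1$ have modulus at
least
$$c_n\left(\log\left(2+\frac{|\xi_2-\xi_0|}{|\xi_1-\xi_0|}\right)\right)^{1-n}.$$
\end{theorem}

Suppose that $\Lambda_j$ converges to a degenerate set $\Lambda'$, and let
$\Omega_j=\Sn-\Lambda_j$. In the Klein model, normalize so that $CH(\Lambda')$
spans $\R^k\subset\R^{n+1}$ and has $0$ in its relative interior. Let $D$ be a
closed $k$-dimensional ball about $0$ in this relative interior. Let $Y_j$ be the
part of $\Dome(\Omega_j)$ lying over $D$ under orthogonal projection to $\R^k$.

\begin{lemma}\label{collar}
The area of the part of $\Dome(\Omega_j)$ in any fixed compact subset of $\HH$
tends to $0$. For large $j$, the set $Y_j$ lies in a fixed compact subset of
$\HH$, and there is a homeomorphism $Y_j\cong D\times\mathbb{S}^{n-k}$ commuting
with the projections to $D$.
\end{lemma}

\begin{proof}
The Euclidean surface area of a compact convex set, with both sides counted when
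the set has dimension $n$, is continuous in the Hausdorff metric. It vanishes on
sets of dimension at most $n-1$. The hyperbolic and Euclidean metrics are
comparable on compact sets, so the first claim follows.

For large $j$, the projection of $CH(\Lambda_j)$ contains $D$ in its interior,
and the part of $CH(\Lambda_j)$ over $D$ is close to $D$. The fibers over $D$ are
then convex bodies of dimension $\dim CH(\Lambda_j)-k$, and they vary
continuously. Radial projection from their centroids identifies them with balls.
The fibers of $Y_j$ are the boundaries or the doubles of these balls.
\end{proof}

We first treat collapse onto a set of dimension at least two.

\begin{prop}\label{noembed}
If $2\le k\le n-1$, there is no $K$ such that every $\Dome(\Omega_j)$ is
$K$-quasiconformally homeomorphic to an open subset of $\Sn$.
\end{prop}

\begin{proof}
Suppose that $g_j$ are such homeomorphisms. Let $E_0$ be the image under $g_j$ of
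the fiber of $Y_j$ over $0$, and let $E_1=g_j(\partial Y_j)$. These sets are
homeomorphic to $\mathbb{S}^{n-k}$ and $\mathbb{S}^{k-1}\times\mathbb{S}^{n-k}$,
so both are continua. The open set $g_j({\rm int}\,Y_j)$ has its boundary in
$E_1$. Hence every curve from $E_0$ to $E_1$ has a subcurve joining them in
$g_j(Y_j)$. The corresponding curves in $Y_j$ have length bounded below, while
the area of $Y_j$ tends to $0$. So the modulus of the curves joining $E_0$ to
$E_1$ tends to $0$.

Normalize so that $\infty\in E_1$, and fix $\xi_0\in E_0$. Apply Theorem
\ref{ring}, taking for $\xi_1$ the point of $E_0$ farthest from $\xi_0$ and for
$\xi_2$ the point of $E_1$ nearest to $\xi_0$. For large $j$ we obtain a round
ball which contains $E_0$ and misses $E_1$. This ball lies in $g_j(Y_j)$. So a
fiber of $D\times\mathbb{S}^{n-k}$ is contractible in
$D\times\mathbb{S}^{n-k}$, which is false.
\end{proof}

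When $k=1$ the dome has a thin neck. The neck is conformally much longer than
the corresponding ring in $\Omega$, and this is detected by the boundary values.

\begin{prop}\label{noneck}
Suppose that $\Lambda$ has no isolated points, and that a $K$-quasiconformal
homeomorphism $f:\Omega\to\chb$ extends to the identity on $\partial\Omega$. Then
no sequence of M\"obius images of $\Lambda$ converges to a set of two points.
\end{prop}

\begin{proof}
Otherwise these images split into two closed parts, which shrink to the two
points. Neither part is a single point. After a M\"obius transformation, we may
therefore write $\Lambda=\Lambda^0\sqcup\Lambda^1$, where $0\in\Lambda^0$,
$\infty\in\Lambda^1$, and
$$\max_{\xi\in\Lambda^0}|\xi|=1/R,\qquad\min_{\xi\in\Lambda^1}|\xi|=R$$
with $R$ finite but as large as we wish. In the Klein model, $CH(\Lambda)$ lies
in the cylinder of radius $2/R$ about the diameter from $0$ to $\infty$. Let
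$Y\cong[-\frac12,\frac12]\times\mathbb{S}^{n-1}$ be the part of the dome over the
middle half of this diameter. Surface area is monotone under inclusion of convex
sets, so $Y$ has area $O(R^{1-n})$.

Let $Y^0$ and $Y^1$ be the closed parts of the dome on the two sides of $Y$, and
let $E_i=\Lambda^i\cup f^{-1}(Y^i)$. The boundary condition on $f$ shows that
$E_0$ and $E_1$ are closed. Each meets the connected set $f^{-1}(Y)$ in a sphere
of dimension $n-1$, and the three sets cover $\Sn$. As $\Sn$ is connected, $E_0$
and $E_1$ are disjoint continua. Every curve joining them crosses $f^{-1}(Y)$
from one end to the other. Theorem \ref{ring} now gives
$$c_n\big(\log(2+R^2)\big)^{1-n}\le K\cdot O(R^{1-n}),$$
which fails for large $R$.
\end{proof}

Finally, a map at bounded distance from $r$ prevents collapse of either kind.

\begin{prop}\label{areabound}
Suppose that $f:\Omega\to\chb$ is a $K$-quasiconformal homeomorphism within
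distance $A$ of $r$. Then every closed ball of radius $3A+5$ in $\chb$ has area
at least $m/K$, where $m>0$ depends only on $n$ and $A$.
\end{prop}

\begin{proof}
Fix $z\in\Omega$, and give $B=B_{\nu(z)}$ its Poincar\'e metric. This metric is at
least $\tau$, so $r|_B$ is $1$-Lipschitz. The support plane $\nu(z)^\perp$ meets
$CH(\Lambda)$ in the hull of $\Lambda\cap\partial B$, which contains a geodesic
ray from $r(z)$. Over this ray, $r$ is the orthogonal projection of $B$ to the
support plane. Hence there is $w\in B$ such that both $d_B(z,w)$ and
$d_{\chb}(r(z),r(w))$ equal $2A+3$.

Consider the curves which join the unit balls about $z$ and $w$ inside the ball
of radius $2A+5$ about $z$. Their modulus $m$ is positive and depends only on $n$
and $A$. Their images under $f$ have length at least $1$ and lie within $3A+5$ of
$r(z)$. The area of this ball therefore bounds the modulus of the images from
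above, and that modulus is at least $m/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
By Lemmas \ref{limits} and \ref{diffusethick}, each of (1) and (2) says that the
M\"obius images of $\Lambda$ have no degenerate limit. Theorem \ref{main} shows
that (2) implies (3). Clearly (3) implies (4) and (6). It also implies (5),
since $r$ extends to the identity on $\partial\Omega$.

Now suppose that there is a degenerate limit, whose hull has dimension $k$. Then
(4) fails by Lemma \ref{collar} and Proposition \ref{areabound}. If $k\ge2$, then
(5) and (6) fail by Proposition \ref{noembed}. If $k=1$, then $\Lambda$ is not
uniformly perfect, and Proposition \ref{noneck} shows that (5) fails when
$\Lambda$ has no isolated points.
\end{proof}

\section{Consequences of Theorems \ref{main} and \ref{char}}\label{consequences}

We begin with quasiconformal balls.

\begin{proof}[Proof of Corollary \ref{balls}]
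For the first claim it suffices, by Theorem \ref{main} and Lemma \ref{limits}, to
show that complements $\Lambda_j$ of $K$-quasiconformal balls $\Omega_j$ cannot
converge to a degenerate set $\Lambda'$. Suppose that they do. Fix a point $z$ in
the connected set $\Omega'=\Sn-\Lambda'$, and choose $K$-quasiconformal maps $g_j$
from $\Omega_j$ onto the unit ball with $g_j(z)=0$.

We use two standard facts \cite[Sections 19, 21 and 37]{Va}. A family of
$K$-quasiconformal embeddings, each omitting two points a definite distance
apart, is equicontinuous. A locally uniform limit of $K$-quasiconformal
embeddings is constant or is a $K$-quasiconformal embedding.

Pass to a subsequence so that $g_j$ converges to $g$ on $\Omega'$ and $g_j^{-1}$
converges on the ball. The composition of the limits is the identity near $0$.
So $g$ is a quasiconformal embedding with bounded image, and $|Dg|^n$ is
integrable. The closed set $\Lambda'$ has $(n-1)$-dimensional measure zero, so it
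is removable for Sobolev functions. Thus $g\in W^{1,n}(\Sn,\R^n)$. By smooth
approximation and Stokes' theorem, the Jacobian of $g$ has integral zero. But
this integral is, up to sign, the volume of $g(\Omega')$, a contradiction.

In particular, the dome of a quasiconformal ball is a quasiconformal ball.
Conversely, suppose that $\chb$ is a quasiconformal ball. If $\Lambda$ were the
disjoint union of two non-empty closed sets, the dome would accumulate on both
and would have at least two ends. So $\Lambda$ is a continuum, and is therefore
uniformly perfect. Now apply the implication from (6) to (3) in Theorem
\ref{char}.
\end{proof}

For convex domains we can estimate the thickness directly.

\begin{proof}[Proof of Corollary \ref{convex}]
Let $x=(p,t)\in CH(\Lambda)$, in the upper half-space model. No ball $B(p,t')$
with $t'>t$ lies in $\Omega$, so some $\xi\in\Lambda$ has $|\xi-p|\le t$. Since
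$\Omega$ is convex, $\Lambda$ contains a closed Euclidean half-space with $\xi$ on
its boundary. The hull of this half-space is a hyperbolic half-space within
distance $\sinh^{-1}(1)<1$ of $x$. Every point of a closed hyperbolic half-space
lies on a hyperplane contained in it. Hence $CH(\Lambda)$ is $1$-thick, and
Theorem \ref{main} applies.
\end{proof}

For geometrically finite groups we can list all limits of the limit set.

\begin{proof}[Proof of Corollary \ref{kleinian}]
We use the following description of geometrical finiteness \cite{Bo}. The group
$\Gamma$ acts cocompactly on the complement in $CH(\Lambda)$ of finitely many
orbits of horoballs based at parabolic points. If $\infty$ is a parabolic point
of rank $k$, then $\Lambda-\{\infty\}$ is at finite Euclidean Hausdorff distance
from a $k$-plane $A$. In that case the sets $j^{-1}\Lambda$ converge to a
$k$-sphere.

Suppose that $g_j(\Lambda)\to\Lambda'$ and $o\in CH(\Lambda')$. The distance from
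$x_j=g_j^{-1}(o)$ to $CH(\Lambda)$ tends to $0$. Modify the $g_j$ by elements of
$\Gamma$ and pass to a subsequence. There are then two cases. If $x_j$ is
bounded, $\Lambda'$ is a M\"obius image of $\Lambda$. Otherwise we may assume that
$\infty$ is a parabolic point, of rank $k$ say, and that $x_j=(p_j,t_j)$ with
$t_j\to\infty$ and ${\rm dist}(p_j,A)=o(t_j)$. Then $(\Lambda-p_j)/t_j$ converges
to a $k$-sphere, so $\Lambda'$ is a $k$-sphere.

Thus there is a degenerate limit exactly when $\Lambda$ is degenerate or some cusp
has rank at most $n-2$. A bounded homotopy of $\bar r$ lifts to a bounded
homotopy of $r$, and the homotopy in Theorem \ref{main} descends to the
quotient. The corollary now follows from Lemma \ref{limits} and Theorems
\ref{main} and \ref{char}.
\end{proof}

\section{Tubes and annuli}\label{examples}

Let $n\ge3$, and let $\Lambda_j$ be the closed $(1/j)$-neighborhood of a line
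segment. Each $\Omega_j$ is a quasiconformal ball with $C^1$ boundary. The hull
of the segment has dimension $2$. By Proposition \ref{noembed}, the dilatations
of any homeomorphisms $\Omega_j\to\Dome(\Omega_j)$ tend to infinity. So the
dependence on $K$ in Corollary \ref{balls} cannot be removed. Similarly, if
$\Lambda\subset\mathbb{S}^3$ is a smooth arc lying on no round $2$-sphere, its
dome is a $3$-manifold with no quasiconformal embedding in $\mathbb{S}^3$.

The extra hypotheses for (5) and (6) in Theorem \ref{char} are needed. The
thrice-punctured sphere is conformally equivalent to its dome by a map
respecting the punctures, although its complement is not diffuse.

Finally, let $\Omega$ be the plane annulus $\{1<|z|<e^\ell\}$ with $\ell\ge1$. In
the Klein model its hull is cut out by a round cylinder of radius
$1/\cosh(\ell/2)$, and is $\theta$-thick with $\theta$ comparable to
$e^{-\ell/2}$. As computed in \cite[Section 10]{BC}, the core curve of the dome
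has length $2\pi/\sinh(\ell/2)$, while essential loops in $\Omega$ have Thurston
length greater than $2\pi$. So the factor $\theta^3$ in Theorem \ref{main} cannot
be replaced by $\theta^\alpha$ for any $\alpha<1$. It would be interesting to
know whether $\alpha=1$ is possible.

\end{document}
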